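# Sharp convergence rates in the homogenization of fractional divergence-form equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\operatorname{div}^s(A(x/\varepsilon)\nabla^su_\varepsilon)=f$ in a bounded domain, with $u_\varepsilon=0$ outside, where $\nabla^s$ is the Riesz fractional gradient. For bounded measurable periodic $A$ we prove that the solution operators converge in $L^2$ operator norm at the rate $\varepsilon^s$, and we compute the exact leading constant of the error. This holds in every Lipschitz domain if $A$ is symmetric, and in every smooth domain without symmetry. We also prove corrector estimates, find the first correction to the eigenvalues for $s<1/2$, and obtain the exact error asymptotics for random coefficients. The proofs rest on a boundary regularity theory for the homogenized operator, whose coefficient jumps across the boundary.

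## 1. Introduction

Let $0<s<1$ and $N\ge1$. The Riesz fractional gradient $\nabla^s$ [SS] is the Fourier multiplier with symbol $m(\xi)=i\xi|\xi|^{s-1}$, and $\operatorname{div}^s=\nabla^s\cdot$. Let $H_0^s(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$. Let $A$ be a real measurable matrix field with $A\xi\cdot\xi\ge\alpha|\xi|^2$ and $|A\xi|\le\alpha^{-1}|\xi|$. Writing $g^\varepsilon(x)=g(x/\varepsilon)$, we consider
$$-\operatorname{div}^s(A^\varepsilon\nabla^su_\varepsilon)=f\ \text{ in }\Omega,\qquad u_\varepsilon\in H_0^s(\Omega).\tag{1.1}$$

The field $A$ is $\mathbb Z^N$-periodic or stationary random, and $\mathbb E$ denotes the cell mean or the expectation. Let $\chi_\xi=\xi_j\chi_j$ be the classical correctors, which solve $\operatorname{div}A(\xi+\nabla\chi_\xi)=0$. Put $A^{\rm h}\xi=\mathbb E[A(\xi+\nabla\chi_\xi)]$ and $\bar A=\mathbb E[A]$. The homogenized problem is
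$$-\operatorname{div}^s(B\nabla^su_0)=f\ \text{ in }\Omega,\qquad u_0\in H^s_0(\Omega),\qquad B=A^{\rm h}\mathbf 1_\Omega+\bar A\,\mathbf 1_{\Omega^c}.\tag{1.2}$$

### Previous results

Caponi, Carbotti and Maione [CCM] proved $H$-compactness for fractional divergence-form operators. Buchinger et al. [Bu] characterized their convergence by local $H$-convergence inside $\Omega$ and weak-$*$ convergence outside, which gives (1.2). The monotone case is treated in [Br]. For periodic $A$, Douanla [D] identified the two-scale limit of $\nabla^su_\varepsilon$ and constructed correctors giving strong convergence in $H^s$.

All these results are qualitative. The correctors in [D] come from a diagonal argument, and [D] lists convergence rates and stochastic homogenization as further problems. To our knowledge, no rate of convergence was known for (1.1).

For $s=1$, the $L^2$ rate is $\varepsilon$ in $C^{1,1}$ domains [Gr, Su]. In Lipschitz domains, [KLS] obtains this rate up to a logarithm. Rates are also known for operators with oscillating jump kernels [CCKW, KNW, PSSZ]. That is a different class, whose homogenized operator is a constant multiple of $(-\Delta)^s$. In (1.2), by contrast, the coefficient jumps exactly where the solution is singular, so the boundary regularity theory of $(-\Delta)^s$ does not apply.

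### New results

We assume one of the following.

* **(S)** $A=A^T$, and $\Omega$ is a bounded Lipschitz domain.
* **(G)** $A$ is not necessarily symmetric, and $\Omega$ is a bounded $C^\infty$ domain.

Define $\theta_*\in(0,1/2]$ by
$$\cos^2(\pi\theta_*)=\cos^2\Big(\frac{\pi s}2\Big)\,\max_{|\nu|=1}\Big(1-\frac{\bar A\nu\cdot\nu}{A^{\rm h}\nu\cdot\nu}\Big)_+ .\tag{1.3}$$
The maximum is less than $1$, so **$\theta_*>s/2$ for every $A$**. If $A$ is symmetric, then $D=\bar A-A^{\rm h}$ is symmetric, and the corrector equation gives
$$D\xi\cdot\xi=\mathbb E[A\nabla\chi_\xi\cdot\nabla\chi_\xi]\ge0.\tag{1.4}$$
Hence $\theta_*=1/2$ under (S). On the other hand, $\theta_*<1/2$ if $A-I$ is skew-symmetric and not divergence-free.

Norms without a domain are taken over $\mathbb R^N$, and $\|\cdot\|$ is the $L^2$ norm. The space $H^r(\Omega)$ consists of restrictions of elements of $H^r(\mathbb R^N)$. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\Lambda_t=\{x\in\mathbb R^N:d(x)<t\}$. Throughout, $0<\varepsilon\le\varepsilon_0(\Omega)$. Constants may depend on $\Omega$, on the exponents, and on $A$ (on its law in the random case).

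Let $S_\varepsilon$ be a standard mollification at scale $\varepsilon$. Let $\eta^+$ be a smooth cutoff supported in $\Omega\setminus\Lambda_\varepsilon$ and equal to $1$ on $\Omega\setminus\Lambda_{2\varepsilon}$, with $|\nabla^l\eta^+|\le C_l\varepsilon^{-l}$. Put $J=(-\Delta)^{(1-s)/2}$, so that $\nabla^sJ=\nabla$.

Normalize $\mathsf m(dz)=c|z|^{-N-2+2s}dz$ by $\int|e^{iz\cdot\xi}-1|^2\mathsf m(dz)=|\xi|^{2-2s}$. Define a symmetric matrix $\mathcal Q$ and a quadratic form $\mathfrak q$ by
$$\mathcal Q\xi\cdot\xi=\int\mathbb E\,|\chi_\xi(\cdot+z)-\chi_\xi|^2\,\mathsf m(dz),\qquad \mathfrak q(u)=\int_\Omega\mathcal Q\nabla^su\cdot\nabla^su .$$
In the periodic case, $\mathcal Q\xi\cdot\xi=\int_{(0,1)^N}|J\chi_\xi|^2$.

**Theorem 1 (sharp rates).** *Let $A$ be periodic and assume (S) or (G).*

*(a) For $0\le\sigma<2\theta_*$,*
$$\|u_\varepsilon-u_0\|_{H^{s-\sigma}}\le C\varepsilon^\sigma\|f\|_{H^{\sigma-s}(\Omega)}.\tag{1.5}$$
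*The value $\sigma=s$ is always allowed, so*
$$\|u_\varepsilon-u_0\|_{L^2(\Omega)}\le C\varepsilon^s\|f\|_{L^2(\Omega)}.$$

*(b) For every $f\in L^2(\Omega)$,*
$$\varepsilon^{-2s}\|u_\varepsilon-u_0\|^2\longrightarrow\mathfrak q(u_0).\tag{1.6}$$
*Unless all columns of $A$ are divergence-free, $\mathfrak q(u)>0$ for all $u\in H_0^s(\Omega)\setminus\{0\}$. The rate $\varepsilon^s$ is then attained for every $f\ne0$.*

*(c) Let $w_\varepsilon=\varepsilon^s\eta^+(J\chi_j)^\varepsilon S_\varepsilon\nabla_j^su_0\in H_0^s(\Omega)$. For $0\le\theta<\theta_*$,*
$$\|u_\varepsilon-u_0-w_\varepsilon\|_{H^s}\le C\varepsilon^\theta\|f\|_{H^{\theta-s}(\Omega)},\tag{1.7}$$
$$\|\nabla^su_\varepsilon-\nabla^su_0-\mathbf 1_\Omega(\nabla\chi_j)^\varepsilon S_\varepsilon\nabla^s_ju_0\|\le C\varepsilon^\theta\|f\|_{H^{\theta-s}(\Omega)}.\tag{1.8}$$
*Under (S), both right-hand sides can be replaced by $C\varepsilon^{1/2}\|f\|_{H^{\sigma-s}(\Omega)}$, for any $\sigma\in(1/2,1]$.*

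Under (S), let $\lambda_k^\varepsilon$ and $\lambda_k$ be the eigenvalues of the operators in (1.1) and (1.2), in increasing order and with multiplicity.

**Theorem 2 (eigenvalues).** *Let $A$ be periodic and assume (S). Let $\lambda=\lambda_{k+1}=\dots=\lambda_{k+n}$ have multiplicity $n$. Let $\gamma_1\ge\dots\ge\gamma_n$ be the eigenvalues of $\mathfrak q$ on its eigenspace, relative to the $L^2$ scalar product. Then, for $1\le i\le n$:*

* *if $s<1/2$, then $\varepsilon^{-2s}(\lambda-\lambda^\varepsilon_{k+i})\to\lambda\gamma_i$;*
* *if $s\ge1/2$, then $\varepsilon^{-\sigma}(\lambda-\lambda^\varepsilon_{k+i})\to0$ for every $\sigma<1$.*

**Theorem 3 (random media).** *Let $N\ge2$, let $A$ be stationary with finite range of dependence, and assume (S) or (G).*

*(a) Estimates (1.5) and (1.8) hold with $C$ replaced by a random variable $X_\varepsilon$ that does not depend on $f$ and satisfies $\|X_\varepsilon\|_{L^r(\mathbb P)}\le C_{r,\delta}\,\varepsilon^{-\delta}$ for all $r<\infty$ and $\delta>0$.*

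*(b) If $f\in H^\delta(\Omega)$ is deterministic and $\delta>0$, then (1.6) holds in $L^r(\mathbb P)$ for every $r<\infty$. The positivity statement in Theorem 1(b) remains true.*

*(c) Under (S), the limits in Theorem 2 hold in probability.*

Thus the rate in random media is again exactly $\varepsilon^s$. Unlike in the local case, there is no logarithmic correction for $N=2$.

These theorems rest on the following regularity result.

**Theorem 4 (boundary regularity).** *Assume (S) or (G). For $0\le\theta<\theta_*$,*
$$\|u_0\|_{H^{s+\theta}}\le C\|f\|_{H^{\theta-s}(\Omega)}.$$
*Under (S), if $f\in H^{\sigma-s}(\Omega)$ with $\sigma>1/2$, then $u_0\in B^{s+1/2}_{2,\infty}(\mathbb R^N)$ and $\int_{\Lambda_t}|D\nabla^su_0|^2=O(t)$.*

We do not claim optimality in Theorem 1(c) or in the second case of Theorem 2. Nonsymmetric coefficients in Lipschitz domains are not covered.

### Method

Under (S) we prove Theorem 4 by Savaré's method of inward translations [Sa], which was adapted to fractional operators in [BN, Be]. The key observation is that (1.4) gives the jump of $B$ exactly the sign that this method needs. Under (G) we reduce the problem to the Carleman operator on a half-line and use the Mellin transform, in the spirit of [E]. This produces (1.3).

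Smoothing, flux correctors and duality are taken from the local theory [Gr, Su, Sh]. They become usable here through mean value formulas (Lemma 2.2), which remove the need to construct admissible approximate solutions. Duality doubles the exponent, so the inequality $\theta_*>s/2$ is just what the rate $\varepsilon^s$ requires.

## 2. Preliminaries

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $k_t=t^{-N}k(\cdot/t)$ for kernels. Balls are denoted by $\mathbb B_r$. Fix $0\le\varrho\in C_c^\infty(\mathbb B_{1/2})$ with integral $1$, and let $S_\varepsilon F=\varrho_\varepsilon*F$.

We use the following standard facts for bounded Lipschitz domains and Lipschitz epigraphs; see [Gv, §1.4] and [M, Ch. 3]. The space $H_0^s(\Omega)$ consists of the $H^s$ functions supported in $\overline\Omega$. For $0\le\theta<1/2$,
$$\|\mathbf 1_\Omega F\|_{H^\theta}+\|d^{-\theta}F\|\le C\|F\|_{H^\theta},\qquad\|F\|_{L^2(\Lambda_t)}\le Ct^{1/2}\|F\|_{H^1}.\tag{2.1}$$
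For bounded $\Omega$, the Poincaré inequality $\|v\|_{H^s}\le C\|\nabla^sv\|$ holds on $H_0^s(\Omega)$; see [D, §2.1].

### Flux formulation

Let $\mathcal V=\nabla^sH_0^s(\Omega)$, a closed subspace of $L^2(\mathbb R^N;\mathbb R^N)$. For $G\in L^2$, the Lax–Milgram theorem defines $p_\varepsilon,p\in\mathcal V$ by
$$A^\varepsilon p_\varepsilon-G\perp\mathcal V,\qquad Bp-G\perp\mathcal V,\tag{2.2}$$
and $\|p_\varepsilon\|+\|p\|\le C\|G\|$.

Let $f\in H^{\sigma-s}(\Omega)$ with $0\le\sigma\le1$. Extend it to $\tilde f\in H^{\sigma-s}$ supported in a fixed ball. Subtracting a multiple of a bump function supported outside $\overline\Omega$, we may assume that $\tilde f$ has mean zero. Its Fourier transform is then $O(|\xi|)$ near $0$, so $G=\nabla^s(-\Delta)^{-s}\tilde f$ satisfies
$$\|G\|_{H^\sigma}\le C\|f\|_{H^{\sigma-s}(\Omega)},\qquad\int G\cdot\nabla^sv=\langle f,v\rangle\quad(v\in H_0^s(\Omega)).\tag{2.3}$$
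For this $G$ we have $p_\varepsilon=\nabla^su_\varepsilon$ and $p=\nabla^su_0$. By duality, (2.3) also gives
$$\|v\|_{H^{s-\sigma}}\le C\|\nabla^sv\|_{H^{-\sigma}}\qquad(v\in H_0^s(\Omega)).\tag{2.4}$$

### Commutators

The symbol satisfies
$$|m(\xi)-m(\eta)|\le C|\xi-\eta|\,(|\xi|+|\eta|)^{s-1}.\tag{2.5}$$
To see this, use the mean value theorem if $|\xi-\eta|\le\frac12\max(|\xi|,|\eta|)$, and the triangle inequality otherwise.

**Lemma 2.1.** *Suppose that $\hat\zeta$ is a measure with $\|\zeta\|_*=\int\langle\eta\rangle^3|\hat\zeta|(d\eta)<\infty$. Then, for $|r|\le2$,*
$$\|[\nabla^s,\zeta]u\|_{H^r}\le C\|\zeta\|_*\|u\|_{H^{r+s-1}}.$$

*Proof.* The Fourier transform of the commutator is $(2\pi)^{-N}\int(m(\xi)-m(\xi-\eta))\hat u(\xi-\eta)\,\hat\zeta(d\eta)$. By (2.5), the difference of symbols is at most $C\langle\eta\rangle\langle\xi-\eta\rangle^{s-1}$. Now use $\langle\xi\rangle^r\le C\langle\eta\rangle^2\langle\xi-\eta\rangle^r$ and Minkowski's inequality. ∎

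### Mean value formulas

For $0\le\tau<1/2$ put
$$[F]_\tau=\|F\|+\sup_{t\ge\varepsilon}t^{-\tau}\|F\|_{L^2(\Lambda_t)}.$$
By (2.1), $[F]_\tau\le C\|F\|_{H^\tau}$.

**Lemma 2.2.** *Let $q\in\mathcal V$ and $W\in\mathcal V^\perp$. Then $q$ is smooth outside $\overline\Omega$, and $\operatorname{div}W$ is smooth in $\Omega$. For $t\ge\varepsilon$,*
$$\|\nabla q\|_{L^2(\Omega^c\setminus\Lambda_t)}\le Ct^{\tau-1}[q]_\tau,\qquad\|\operatorname{div}W\|_{L^2(\Omega\setminus\Lambda_t)}\le Ct^{\tau-1}[W]_\tau.$$

*Proof.* For $0<|\beta|<1$, let $k^\beta$ be the inverse Fourier transform of $|\xi|^\beta$. It is homogeneous of degree $-N-\beta$ and smooth away from $0$. Take $\zeta\in C_c^\infty(\mathbb B_{1/2})$ equal to $1$ near $0$, and set
$$\mu^0=\zeta k^{-\beta},\qquad\mu=\mu^0-\varrho*\mu^0,\qquad\kappa=\delta_0-k^\beta*\mu .$$
The distribution $\mu$ has compact support in $\mathbb B_1$ and annihilates constants.

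All derivatives of positive order of $(1-\zeta)k^{-\beta}$ are integrable. Hence $|\xi|^{-\beta}-\hat\mu^0$ decays rapidly at infinity. So does $\hat\kappa=1-|\xi|^\beta\hat\mu$, and therefore $\kappa$ is smooth. For $|x|\ge2$ we have $\kappa(x)=-\langle\mu,k^\beta(x-\cdot)-k^\beta(x)\rangle$. Thus $|\nabla^l\kappa(x)|\le C_l\langle x\rangle^{-N-1-\beta-l}$, and in particular $\int\langle z\rangle|\nabla\kappa(z)|\,dz<\infty$.

Write $q=\nabla^sv$ with $v\in H_0^s(\Omega)$. Taking $\beta=1-s$ and $\beta=s-1$ respectively, and comparing Fourier transforms, we get
$$q-\kappa_t*q=t^{1-s}\mu_t*\nabla v,\qquad\operatorname{div}W-\kappa_t*\operatorname{div}W=t^{s-1}\mu_t*\operatorname{div}^sW.$$
Now $v=0$ outside $\Omega$, and $\operatorname{div}^sW=0$ in $\Omega$. So for every $t>0$, we have $q=\kappa_t*q$ near $\Omega^c\setminus\Lambda_t$, and $\operatorname{div}W=\kappa_t*\operatorname{div}W$ near $\Omega\setminus\Lambda_t$. This proves smoothness.

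For $t\ge\varepsilon$, Minkowski's inequality gives
$$\|\nabla q\|_{L^2(\Omega^c\cap\{t\le d<2t\})}\le t^{-1}\int|\nabla\kappa(z)|\,\|q\|_{L^2(\Lambda_{(2+|z|)t})}\,dz\le Ct^{\tau-1}[q]_\tau .$$
The same computation applies to $\operatorname{div}W$. Sum over $t,2t,4t,\dots$ ∎

### Smoothing

For $E\subset\mathbb R^N$ put $E'=E+\mathbb B_\varepsilon$ and $\omega(F,E)=\sup_{|h|\le2\varepsilon}\|F(\cdot+h)-F\|_{L^2(E)}$.

**Lemma 2.3.** *If $\sup_y\|g\|_{L^2(\mathbb B_1(y))}\le M$, then for $l\ge1$,*
$$\|g^\varepsilon S_\varepsilon F\|_{L^2(E)}\le CM\|F\|_{L^2(E')},\qquad\varepsilon^l\|g^\varepsilon\nabla^lS_\varepsilon F\|_{L^2(E)}\le C_lM\,\omega(F,E').$$
*Also $\|F-S_\varepsilon F\|_{L^2(E)}\le\omega(F,E)$.*

*Proof.* We have $|S_\varepsilon F(x)|^2\le C\varepsilon^{-N}\int_{\mathbb B_\varepsilon(x)}|F|^2$. Since $\int\nabla^l\varrho=0$, we also have
$$\varepsilon^{2l}|\nabla^lS_\varepsilon F(x)|^2\le C\varepsilon^{-2N}\int_{\mathbb B_\varepsilon(x)}\int_{\mathbb B_{2\varepsilon}}|F(z+h)-F(z)|^2\,dh\,dz.$$
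Multiply by $|g^\varepsilon(x)|^2$, integrate over $E$, and use Fubini's theorem. The last assertion is Minkowski's inequality. ∎

## 3. Regularity of the homogenized problem

Theorem 4 follows from (2.3) and the next proposition.

**Proposition 3.1.** *Assume (S) or (G), and let $p$ be given by (2.2). For $0\le\theta<\theta_*$,*
$$\|p\|_{H^\theta}\le C\|G\|_{H^\theta}.\tag{3.1}$$
*Under (S), for $\sigma>1/2$ and $t>0$,*
$$\mathcal N(p,t):=\sup_{|h|\le t}\|p(\cdot+h)-p\|+\|Dp\|_{L^2(\Lambda_t)}\le Ct^{1/2}\|G\|_{H^\sigma}.\tag{3.2}$$

Write $p=\nabla^su$, so that $\|u\|_{H^s}\le C\|G\|$. We may assume $\theta>0$.

### 3.1. Proof under (S)

We first prove, for $G\in H^1$, that
$$\mathcal N(p,t)^2\le Ct\,\|G\|\,\|G\|_{H^1}.\tag{3.3}$$
Since $\mathcal N(p,t)\le C\|G\|$, only small $t$ matter.

Cover $\overline\Omega$ by finitely many balls $U$ such that either $2U\subset\Omega$, or $\Omega$ coincides in $2U$ with a Lipschitz epigraph in some direction $e$. Take a subordinate partition of unity near $\overline\Omega$, and fix one member $\zeta\in C_c^\infty(U)$. There is an open cone $\mathcal K$, containing $e$ in the second case, such that $(\overline\Omega\cap U)+h\subset\Omega$ for all small $h\in\mathcal K$.

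Set $v=\zeta u$, $Y=[\nabla^s,\zeta]u$ and $V=\nabla^sv=\zeta p+Y$. By Lemma 2.1, $\|Y\|_{H^1}\le C\|G\|$. For small $h\in\mathcal K$, the functions $v_h=v(\cdot-h)$ and $z=v_h-v$ belong to $H_0^s(\Omega)$, and $\|z\|_{H^{s-1}}\le C|h|\|G\|$. The form $a(v,z)=\int B\nabla^sv\cdot\nabla^sz$ is symmetric, so
$$a(z,z)=\big[a(v_h,v_h)-a(v,v)\big]-2a(v,z).\tag{3.4}$$

Let $E_h=\{x:\mathbf 1_\Omega(x+h)\ne\mathbf 1_\Omega(x)\}\subset\Lambda_{2|h|}$. On $E_h\cap U$ we have $x\notin\Omega$ and $x+h\in\Omega$, hence $B(x+h)-B(x)=-D$. Outside $U$ we have $V=Y$. By (2.1),
$$a(v_h,v_h)-a(v,v)=\int_{E_h}(B(\cdot+h)-B)V\cdot V\le-\int_{E_h}DV\cdot V+C|h|\|G\|^2.\tag{3.5}$$

Testing the equation with $\zeta z$ gives
$$a(v,z)=\int G\cdot\nabla^s(\zeta z)-\int Bp\cdot[\nabla^s,\zeta]z+\int BY\cdot\nabla^sz.$$
The first two terms are bounded in absolute value by $C\|G\|_{H^1}\|z\|_{H^{s-1}}$, the second by Lemma 2.1. The third equals
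$$\int B(\cdot+h)\big(Y(\cdot+h)-Y\big)\cdot V+\int_{E_h}(B(\cdot+h)-B)Y\cdot V.$$
Since $B(\cdot+h)-B=\pm D$ on $E_h$, another use of (2.1) yields
$$|a(v,z)|\le C|h|\|G\|\|G\|_{H^1}+C|h|^{1/2}\|G\|\,\|DV\|_{L^2(E_h)}.\tag{3.6}$$

By (1.4), $|DV|^2\le C\,DV\cdot V$. Insert (3.5) and (3.6) into (3.4) and absorb the last term of (3.6). This gives
$$\|V(\cdot-h)-V\|^2+\|DV\|^2_{L^2(E_h)}\le C|h|\,\|G\|\,\|G\|_{H^1}.\tag{3.7}$$

Every vector of length at most $t$ is a difference of two vectors of $\mathcal K$ of length at most $Ct$. So (3.7) controls translations of $V$ in all directions.

For a boundary ball, take $h=C_0te$ with $C_0$ large. Then $\Lambda_t\cap\operatorname{supp}\zeta\subset E_h\cup(E_h+h)$, and both terms of (3.7) together control $DV$ on this set. Since $\zeta p=V-Y$, we get $\|\zeta Dp\|^2_{L^2(\Lambda_t)}\le Ct\|G\|\|G\|_{H^1}$. For an interior ball, $\zeta$ vanishes on $\Lambda_t$ when $t$ is small. Summing over the partition of unity proves (3.3).

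Now write $G=\sum_{k\ge0}G_k$, where $G_k$ contains the frequencies $2^k\le\langle\xi\rangle<2^{k+1}$. Let $p^{(k)}$ be the corresponding solutions. By (3.3) and the energy estimate,
$$\mathcal N(p^{(k)},t)\le C\min(1,2^kt)^{1/2}\|G_k\|.$$
Summation gives (3.2). Taking $t=2^{-j}$ shows that the $j$-th dyadic piece of $p^{(k)}$ has norm at most $C\min(1,2^{(k-j)/2})\|G_k\|$. The sequence $2^{n\theta}\min(1,2^{-n/2})$ is summable over $n\in\mathbb Z$ when $0<\theta<1/2$. Young's inequality for sequences gives (3.1). ∎

### 3.2. Proof under (G)

The case $N=1$ falls under (S), so let $N\ge2$.

**Step 1: the half-line.** Let $\partial^s$ be the one-dimensional fractional gradient. Let $b=b^+\mathbf 1_{\mathbb R_+}+b^-\mathbf 1_{\mathbb R_-}$ with $b^\pm>0$, and let $L_1=-\partial^sb\,\partial^s$. Assume
$$\rho:=\cos^2(\pi s/2)\,(1-b^-/b^+)\le\cos^2(\pi\theta_*).$$
We claim the following. If $u\in H^s(\mathbb R)$ vanishes on $\mathbb R_-$, and $L_1u=f$ on $\mathbb R_+$ with $f\in H^{\theta-s}(\mathbb R)$, then
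$$\|u\|_{H^{s+\theta}}\le C\big(\|f\|_{H^{\theta-s}}+\|u\|_{H^s}\big).\tag{3.8}$$

We first put $f$ in divergence form. Take $\psi\in C_c^\infty(-1,0)$ with integral $1$. On $\mathbb R_+$ we have $\psi*f=\psi*L_1u$. Hence $f=-\partial^sF$ on $\mathbb R_+$, where
$$F=\psi*(b\,\partial^su)+F_1,\qquad\hat F_1=-(1-\hat\psi)\hat f/m.$$
The norm $\|F\|_{H^\theta}$ is bounded by the right side of (3.8). Moreover $\int(b\,\partial^su-F)\partial^sv=0$ for all $v\in H_0^s(\mathbb R_+)$.

Let $\partial_+^s$ be the one-sided fractional derivative, with symbol $(i\xi)^s$. It maps $H_0^s(\mathbb R_+)$ into $L^2(\mathbb R_+)$. Its range is dense: for $g\in L^2(\mathbb R_+)$ and $\lambda>0$, the function $v_\lambda$ with $\hat v_\lambda=(\lambda+i\xi)^{-s}\hat g$ lies in $H_0^s(\mathbb R_+)$, and $\partial_+^sv_\lambda\to g$ as $\lambda\downarrow0$.

Comparing symbols gives $\partial^s=\mathcal U\partial^s_+$, where $\mathcal U=\sin(\pi s/2)-\cos(\pi s/2)H$ is unitary and $H$ is the Hilbert transform. For $g\in L^2(\mathbb R_+)$ and $x>0$,
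$$\mathcal Ug(-x)=\cos(\pi s/2)\,\mathsf Cg(x),\qquad\mathsf Cg(x)=\frac1\pi\int_0^\infty\frac{g(y)}{x+y}\,dy.$$
Write $b=b^++(b^--b^+)\mathbf 1_{\mathbb R_-}$. The equation for $g=\partial^s_+u$ becomes
$$g-\rho\,\mathsf C^2g=F_+,\qquad F_+=\mathbf 1_{\mathbb R_+}\mathcal U^*F/b^+.\tag{3.9}$$
By (2.1), $\|F_+\|_{H^\theta}+\|x^{-\theta}F_+\|\le C\|F\|_{H^\theta}$.

The unitary substitution $\tilde g(t)=e^{t/2}g(e^t)$ turns $\mathsf C$ into convolution with $(2\pi\cosh(t/2))^{-1}$, whose Fourier transform is $1/\cosh(\pi\xi)$. Thus $r=g-F_+$ satisfies
$$\tilde r=k*\tilde F_+,\qquad\hat k(\xi)=\frac{\rho}{\cosh^2(\pi\xi)-\rho}.$$
In the strip $|\operatorname{Im}\xi|<\theta_*$ we have $\operatorname{Re}\cosh(\pi\xi)>\cos(\pi\theta_*)\ge\sqrt{\rho_+}$. So $\hat k$ is holomorphic there, and it decays exponentially. Shifting the contour gives $|k(t)|+|k'(t)|\le Ce^{-\theta_1|t|}$ for any fixed $\theta_1\in(\theta,\theta_*)$. By Young's inequality,
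$$\int_0^\infty\big(x^{-2\theta}|r|^2+x^{2-2\theta}|r'|^2\big)dx\le C\|x^{-\theta}F_+\|^2.$$

The left side controls $\iint_{x<y}|r(x)-r(y)|^2|x-y|^{-1-2\theta}$, with $r$ extended by zero. Indeed, on $0<x<y<2x$ use $|r(x)-r(y)|^2\le(y-x)\int_x^y|r'|^2$, and elsewhere use the triangle inequality. Hence $\|g\|_{H^\theta}\le C\|F\|_{H^\theta}$, which proves (3.8).

By scaling, (3.8) gives, uniformly in $\lambda\ge1$,
$$\|(\lambda+|\xi|)^{s+\theta}\hat u\|\le C\|(\lambda+|\xi|)^{\theta-s}\hat f\|+C\lambda^\theta\|(\lambda+|\xi|)^s\hat u\|.\tag{3.10}$$

**Step 2: the half-space.** In any orthonormal coordinates $x=(x',x_N)$, let $B_0=A^{\rm h}$ for $x_N>0$ and $B_0=\bar A$ for $x_N<0$. Put $L_0=-\operatorname{div}^sB_0\nabla^s$. We claim that (3.8) holds, with norms over $\mathbb R^N$, whenever $u\in H_0^s(\mathbb R^N_+)$ and $L_0u=f$ in $\mathbb R_+^N$.

Let $T$ and $T_n$ be the multipliers $\langle\xi'\rangle^\theta$ and $\min(\langle\xi'\rangle,n)^\theta$. They commute with $B_0$ and preserve support in the half-space. Testing with $T_n^2u$ and letting $n\to\infty$ gives
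$$\|Tu\|_{H^s}\le C(\|f\|_{H^{\theta-s}}+\|u\|_{H^s}).\tag{3.11}$$

Write $\nabla^s=e_N\partial^s_N+\mathsf E$, where $\partial_N^s$ acts in $x_N$ only. By (2.5), the symbol of $\mathsf E$ is bounded by $C|\xi'||\xi|^{s-1}\le C\langle\xi'\rangle^\theta\langle\xi\rangle^{s-\theta}$. Let $L_1$ act in $x_N$, with $b=B_0e_N\cdot e_N$. By (1.3), this $b$ satisfies the hypothesis of Step 1. We have
$$(L_1-L_0)u=\mathsf E\cdot(B_0\nabla^su)+\partial_N^s(e_N\cdot B_0\mathsf Eu).$$
In $H^{\theta-s}$, the first term is bounded by $C\|TB_0\nabla^su\|$. The second is bounded by $C\|\mathsf Eu\|_{H^\theta}$, by (2.1). Both are at most $C\|Tu\|_{H^s}$.

Thus $L_1u=f_1$ in $\mathbb R^N_+$, where $\|f_1\|_{H^{\theta-s}}$ is bounded by the right side of (3.11). Take the Fourier transform in $x'$ and apply (3.10), for almost every $\xi'$, with $\lambda=\langle\xi'\rangle$. Integrating the square in $\xi'$ and using (3.11) proves the claim.

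Let $\mathcal Rf\in H_0^s(\mathbb R^N_+)$ be the Lax–Milgram solution of $(L_0+(1-\Delta)^{-1})w=f$ in $\mathbb R^N_+$. By the claim,
$$\mathcal R:H^{r-s}\to H^{r+s}\quad\text{is bounded for }r\in\{0,\theta\}.\tag{3.12}$$

**Step 3: nearly flat boundaries.** Let $\Omega'=\{x_N>h(x')\}$ with $h\in C_c^\infty(\mathbb R^{N-1})$. Let $B'$ and $L'$ be the corresponding coefficient and operator. Regard $h$ as a function on $\mathbb R^N$, and assume $\|h\|_*\le1$.

The maps $U_\tau v(x)=v(x',x_N+\tau h(x'))$, $|\tau|\le1$, are uniformly bounded on $H^r$ for $|r|\le2$. Moreover,
$$\frac d{d\tau}U_\tau\nabla^sU_{-\tau}=U_\tau[h,\nabla^s]\,\partial_NU_{-\tau}.$$
By Lemma 2.1, $U_1\nabla^sU_{-1}-\nabla^s$ has norm at most $C\|h\|_*$ from $H^{r+s}$ to $H^r$, for $|r|\le1$. Since $U_1B'U_{-1}=B_0$, the operator $\mathcal E=U_1L'U_{-1}-L_0$ has norm at most $C\|h\|_*$ from $H^{r+s}$ to $H^{r-s}$, for $r\in\{0,\theta\}$.

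Suppose $v\in H_0^s(\Omega')$ and $L'v=f$ in $\Omega'$. Then $w=U_1v$ satisfies
$$(I+\mathcal R\mathcal E)w=\mathcal R\big(U_1f+(1-\Delta)^{-1}w\big).$$
If $\|h\|_*$ is small, then by (3.12) the same Neumann series inverts $I+\mathcal R\mathcal E$ on $H^s$ and on $H^{s+\theta}$. Hence (3.8) holds for $v$.

**Step 4: localization.** Fix a point of $\partial\Omega$. In suitable coordinates, $\partial\Omega$ is locally the graph of a smooth function $h_0$ with $h_0(0)=0$ and $\nabla h_0(0)=0$. A dilation preserves the form of the equation and replaces $h_0$ by $h_0(\ell x')/\ell$. After multiplication by a fixed cutoff, this function tends to $0$ in $C_c^\infty$ as $\ell\to0$. We may therefore assume that, in a ball $U$, the domain $\Omega$ coincides with a domain $\Omega'$ covered by Step 3.

Let $\zeta\in C_c^\infty(U)$ and $Y=[\nabla^s,\zeta]u\in H^1$. Since $\zeta B'=\zeta B$, we have
$$L'(\zeta u)=-\zeta\operatorname{div}^sG-[\operatorname{div}^s,\zeta](Bp)-\operatorname{div}^s(B'Y)\quad\text{in }\Omega'.$$
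By Lemma 2.1 and (2.1), the right side has $H^{\theta-s}$ norm at most $C\|G\|_{H^\theta}$. Step 3 gives $\|\zeta u\|_{H^{s+\theta}}\le C\|G\|_{H^\theta}$.

If $\zeta\in C_c^\infty(\Omega)$, the same identity holds with $\Omega'=\mathbb R^N$ and $B'=A^{\rm h}$, and the Fourier transform gives the same bound. A finite partition of unity proves (3.1). ∎

**Remark.** The following explains (1.3) and is not used below. Since $\mathsf Cx^{z-1/2}=x^{z-1/2}/\cos(\pi z)$ for $|\operatorname{Re}z|<1/2$, the indicial equation of (3.9) is $\cos^2(\pi z)=\rho$. Its roots correspond to boundary profiles $d^{\,s+z-1/2}$. For $\rho>0$ there is a root in $(s/2,1/2)$. For $\rho<0$ the relevant roots are $\frac12\pm i\varkappa$ with $\sinh^2(\pi\varkappa)=-\rho$. These give oscillating profiles $d^{\,s\pm i\varkappa}$, as for interface cracks [W].

## 4. The two-scale expansion

For a matrix field, write $(\operatorname{div}\Gamma)_i=\partial_k\Gamma_{ik}$. Besides $\chi_j\in H^1_{\rm loc}$, we use matrix fields $\Gamma_j,\Theta_j\in L^2_{\rm loc}$ such that
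$$A(e_j+\nabla\chi_j)=A^{\rm h}e_j+\operatorname{div}\Gamma_j,\qquad\Gamma_j^T=-\Gamma_j,\qquad Ae_j=\bar Ae_j+\operatorname{div}\Theta_j.\tag{4.1}$$

Let $K=\{\xi:\nabla\chi_\xi=0\}$, and let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto $K^\perp$. We normalize the correctors so that $\chi_\xi=0$ for $\xi\in K$. On $K$ we have $A^{\rm h}=\bar A$. Under (S), (1.4) gives $|\Pi\xi|\le C|D\xi|$.

Let $\Xi$ be $1$ plus the sum of the moduli of all the fields $\chi_j,\nabla\chi_j,\Gamma_j,\Theta_j$, for both $A$ and $A^T$. Set
$$M=M_\varepsilon=1+\sup_y\big\|\Xi\,\mathbf 1_{\mathbb B_{2\varepsilon^{-3}}}\big\|_{L^2(\mathbb B_1(y))}.$$

**Lemma 4.1.** *The fields in (4.1) exist. In the periodic case $M\le C$. In the setting of Theorem 3, for all $r<\infty$ and $\delta>0$,*
$$\big\|\,\|\Xi\|_{L^2(\mathbb B_1(y))}\big\|_{L^r(\mathbb P)}\le C_r\log^{1/2}(2+|y|),\qquad\|M_\varepsilon\|_{L^r(\mathbb P)}\le C_{r,\delta}\,\varepsilon^{-\delta}.\tag{4.2}$$

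*Proof.* In the periodic case all these fields can be taken periodic with mean zero. For $\Gamma_j$ see [Sh], and for $\Theta_j$ solve a periodic Poisson equation.

In the random case we use a theorem of Gloria and Otto [GO, Corollary 2]; see also [AKM] for symmetric coefficients. It concerns stationary, uniformly elliptic, possibly nonsymmetric fields with finite range of dependence, in dimension $N\ge2$. It gives the first bound in (4.2) for $(\chi_j,\Gamma_j)$, normalized to have zero Gaussian average at the origin. Caccioppoli's inequality then gives that bound for $\nabla\chi_j$.

Let $k$ be the gradient of the fundamental solution of $\Delta$, and define
$$\Theta_j(x)=\sum_{n\in\mathbb Z^N}\int_{n+[0,1)^N}(A(y)-\bar A)e_j\otimes\big(k(x-y)-k(-y)\big)\,dy.$$
The terms are centered and split into finitely many families of independent variables. They are bounded by deterministic numbers $b_n(x)$ with $\sum_nb_n(x)^2\le C\log(2+|x|)$, because $|k(y)|\le C|y|^{1-N}$ and $|\nabla k(y)|\le C|y|^{-N}$. By the Marcinkiewicz–Zygmund inequality, the series converges in $L^r(\mathbb P;L^2_{\rm loc})$ and satisfies the required bound. Its divergence is $(A-\bar A)e_j$.

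Finally, covering $\mathbb B_{2\varepsilon^{-3}}$ by unit balls gives $\|M_\varepsilon\|_{L^r(\mathbb P)}\le C_r\varepsilon^{-3N/r}|\log\varepsilon|^{1/2}$. Since $r$ is arbitrary, the second bound follows. ∎

The rest of this section is deterministic. Let $p_\varepsilon,p$ solve (2.2). Let $\eta^-$ be the analogue of $\eta^+$ for the exterior of $\Omega$, and put $\eta^0=1-\eta^+-\eta^-$. Define
$$Z=S_\varepsilon\big(\mathbf 1_{\mathbb B_{\varepsilon^{-2}}}\,p\big),\qquad Z^\pm=\eta^\pm\Pi Z,\qquad Z^0=(I-\Pi)Z,\qquad\phi=\varepsilon\chi_j^\varepsilon Z_j^+.$$
On $\Omega$ we have $Z=S_\varepsilon p$. The kernel of $\nabla^s$ is $O(|x|^{-N-s})$, so
$$\|p\|_{L^2(|x|\ge\varepsilon^{-2})}\le C\varepsilon\|p\|.\tag{4.3}$$
By Lemma 2.3,
$$\varepsilon^{-1}\|\phi\|+\|\nabla\phi\|\le CM\|G\|.\tag{4.4}$$

**Proposition 4.2.** *Assume (S) or (G), and let $0\le\theta<\theta_*$. Then*
$$\|p_\varepsilon-p-\nabla\phi\|+\|\nabla\phi-\mathbf 1_\Omega(\nabla\chi_j)^\varepsilon Z_j\|\le CM\varepsilon^\theta\|G\|_{H^\theta},\tag{4.5}$$
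$$[p_\varepsilon]_\theta\le CM\|G\|_{H^\theta},\tag{4.6}$$
$$\|p_\varepsilon-p-\nabla\phi\|_{H^{-\theta}}\le CM^2\varepsilon^{2\theta}\|G\|_{H^{2\theta}}.\tag{4.7}$$
*Under (S), the right side of (4.5) can be replaced by $CM\varepsilon^{1/2}\|G\|_{H^\sigma}$, for any $\sigma>1/2$.*

*Proof.* **Step 1: an exact identity.** Insert the decomposition
$$p=(p-Z)+\eta^0\Pi Z+Z^++Z^-+Z^0$$
into $(A^\varepsilon-B)p$. Note that $BZ^+=A^{\rm h}Z^+$, $BZ^0=A^{\rm h}Z^0$ and $BZ^-=\bar AZ^-$. Using (4.1), we find
$$A^\varepsilon(p+\nabla\phi)-Bp=\operatorname{div}\Sigma+\operatorname{div}\Psi+R,\tag{4.8}$$
where $\Sigma=\varepsilon\Gamma_j^\varepsilon(Z_j^++Z_j^0)$, $\Psi=\varepsilon\Theta_j^\varepsilon Z_j^-$, and
$$R=(A^\varepsilon-B)(p-Z+\eta^0\Pi Z)+\varepsilon\big[\chi_j^\varepsilon A^\varepsilon\nabla Z_j^+-\Gamma_j^\varepsilon\nabla(Z_j^++Z^0_j)-\Theta_j^\varepsilon\nabla Z_j^-\big].$$
Pointwise,
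$$|R|+|\nabla\phi-\mathbf 1_\Omega(\nabla\chi_j)^\varepsilon Z_j|\le C|p-Z|+C\,\Xi^\varepsilon\big(\varepsilon|\nabla Z|+\mathbf 1_{\Lambda_{2\varepsilon}}|\Pi Z|\big).\tag{4.9}$$
The field $\operatorname{div}\Sigma$ lies in $L^2$. It is divergence-free because $\Sigma$ is skew-symmetric. By Plancherel's theorem, it is orthogonal to $\mathcal V$.

Given $F\in L^2$, let $q\in\mathcal V$ solve the adjoint problem
$$W:=(A^\varepsilon)^Tq-F\perp\mathcal V.$$
By (2.2),
$$\int(p_\varepsilon-p)\cdot F=\int A^\varepsilon(p_\varepsilon-p)\cdot q=\int(B-A^\varepsilon)p\cdot q.$$
Substitute (4.8) and integrate by parts. This is justified by Lemma 2.2, since $\phi$ has compact support in $\Omega$ and $\Psi$ has compact support outside $\overline\Omega$. We obtain
$$\int(p_\varepsilon-p-\nabla\phi)\cdot F=-\int\phi\operatorname{div}W+\int\Psi:\nabla q-\int R\cdot q.\tag{4.10}$$

**Step 2: the energy estimate.** Normalize the norm of $G$ on the right of (4.5) to be $1$. In the endpoint case put $\theta=1/2$. Proposition 3.1 and (2.1) give
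$$\sup_{|h|\le t}\|p(\cdot+h)-p\|+\|\Pi p\|_{L^2(\Lambda_t)}\le Ct^\theta\qquad(t>0).\tag{4.11}$$
By Lemma 2.3 and (4.3), the right side of (4.9) has $L^2$ norm at most $CM\varepsilon^\theta$. This bounds $\|R\|$ and the second term in (4.5).

Lemma 2.3 also gives $\|\phi\|_{L^2(\Lambda_{2t})}+\|\Psi\|_{L^2(\Lambda_{2t})}\le CM\varepsilon t^\theta$ for $t\ge\varepsilon$. Both $\phi$ and $\Psi$ vanish on $\Lambda_\varepsilon$. Apply Lemma 2.2 on the shells $\{t\le d<2t\}$, where $t=2^k\varepsilon$ and $k\ge0$. For $0\le\tau<1/2$ we get
$$\Big|\int\phi\operatorname{div}W\Big|+\Big|\int\Psi:\nabla q\Big|\le CM\varepsilon\sum_tt^{\theta+\tau-1}\big([q]_\tau+[F]_\tau\big)\le CM\varepsilon^{\theta+\tau}\big([q]_\tau+[F]_\tau\big).\tag{4.12}$$
Take $\tau=0$ and use $\|q\|\le C\|F\|$. Then (4.10) gives (4.5), including the endpoint case.

For $\theta<\theta_*$ and $t\ge\varepsilon$, estimate (4.5), Lemma 2.3, (3.1) and (2.1) now yield
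$$\|p_\varepsilon\|_{L^2(\Lambda_t)}\le CM\|p\|_{L^2(\Lambda_{2t})}+CM\varepsilon^\theta\le CMt^\theta.$$
This proves (4.6).

**Step 3: the remainder away from the boundary.** Let $0<\theta<\theta_*$ and $\|G\|_{H^{2\theta}}=1$. We claim that
$$\|R\|_{L^2(\{d\ge t\})}\le CM\big(\varepsilon^{2\theta}+\varepsilon t^{\theta-1}\big)\qquad(8\varepsilon\le t\le1).\tag{4.13}$$
We have $[p]_\theta+[Bp-G]_\theta\le C$. Lemma 2.2 therefore gives
$$\|\nabla p\|_{L^2(\Omega^c\setminus\Lambda_{t/4})}+\|\operatorname{div}(Bp-G)\|_{L^2(\Omega\setminus\Lambda_{t/4})}\le Ct^{\theta-1}.$$

Define $p^\flat$ by $\hat p^\flat=\xi(\xi\cdot\hat G)/(A^{\rm h}\xi\cdot\xi)$, so that $\|p^\flat\|_{H^{2\theta}}\le C$. The field $p^\sharp=p-p^\flat$ is curl-free, satisfies $[p^\sharp]_\theta\le C$, and solves $\operatorname{div}(A^{\rm h}p^\sharp)=\operatorname{div}(Bp-G)$ in $\Omega$.

Take a cutoff $\zeta$ supported in $\Omega\setminus\Lambda_{t/4}$ and equal to $1$ on $\Omega\setminus\Lambda_{t/2}$, with $|\nabla\zeta|\le C/t$. Ellipticity and Plancherel's theorem give
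$$\|\nabla(\zeta p^\sharp)\|\le C\|\operatorname{curl}(\zeta p^\sharp)\|+C\|\operatorname{div}(\zeta A^{\rm h}p^\sharp)\|\le Ct^{\theta-1}+Ct^{-1}\|p^\sharp\|_{L^2(\Lambda_t)}\le Ct^{\theta-1}.$$
Consequently $\omega(p,\{d\ge t\}')\le C(\varepsilon^{2\theta}+\varepsilon t^{\theta-1})$. The claim follows from (4.9), (4.3) and Lemma 2.3.

**Step 4: duality.** Keep the normalization of Step 3, and let $\|F\|_{H^\theta}=1$. The field $A^T$ has homogenized matrix $(A^{\rm h})^T$ and mean $\bar A^T$, hence the same $\theta_*$. Applying (4.6) to $A^T$ gives $[q]_\theta\le CM$. By (4.12) with $\tau=\theta$, the first two terms on the right of (4.10) are bounded by $CM^2\varepsilon^{2\theta}$.

For the third term, use $\|R\|\le CM\varepsilon^\theta$ on $\Lambda_{8\varepsilon}$. Use (4.13) on the dyadic shells and on $\{d\ge1\}$. Since $0<2\theta<1$,
$$\Big|\int R\cdot q\Big|\le CM^2\Big(\varepsilon^{2\theta}+\sum_{t=2^k\varepsilon\in[8\varepsilon,1]}\big(\varepsilon^{2\theta}t^\theta+\varepsilon t^{2\theta-1}\big)\Big)\le CM^2\varepsilon^{2\theta}.$$
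This proves (4.7) for $\theta>0$. The case $\theta=0$ is contained in (4.5). ∎

## 5. Rates and exact asymptotics

We now prove Theorem 1 and Theorem 3(a),(b). Choose $G$ as in (2.3).

### 5.1. Upper bounds

Let $\sigma=2\theta<2\theta_*$. By (4.4) and interpolation, $\|\nabla\phi\|_{H^{-\sigma}}\le\|\phi\|_{H^{1-\sigma}}\le CM\varepsilon^\sigma\|G\|$. Together with (4.7) and (2.4), this gives
$$\|u_\varepsilon-u_0\|_{H^{s-\sigma}}\le CM^2\varepsilon^\sigma\|f\|_{H^{\sigma-s}(\Omega)}.\tag{5.1}$$
By Lemma 4.1, estimates (5.1) and (4.5) prove (1.5), (1.8) and Theorem 3(a).

For (1.7), let $A$ be periodic. We claim that, for $Y\in C_c^\infty(\mathbb R^N)$,
$$\big\|\nabla^s\big(\varepsilon^s(J\chi_j)^\varepsilon Y\big)-(\nabla\chi_j)^\varepsilon Y\big\|\le C\sum_{l=1}^{N+1}\varepsilon^l\|\nabla^lY\|.\tag{5.2}$$
This refines the Fourier argument of [D, §4.2]. By scaling, take $\varepsilon=1$. Write $J\chi_j=\sum c_ke^{ik\cdot y}$, with $k\in2\pi\mathbb Z^N\setminus\{0\}$ and $\sum|c_k|^2<\infty$. The Fourier transform of the function on the left is
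$$\sum_kc_k\big(m(\xi)-m(k)\big)\hat Y(\xi-k).$$
By (2.5), $|m(\xi)-m(k)|\le C|\xi-k|$. Since $\sum_k\langle\xi-k\rangle^{-2N}\le C$, the squared modulus of this series is at most
$$C\sum_k|c_k|^2\langle\xi-k\rangle^{2N}|\xi-k|^2|\hat Y(\xi-k)|^2.$$
Integration proves (5.2).

We have $w_\varepsilon=\varepsilon^s(J\chi_j)^\varepsilon Z_j^+$. It has compact support in $\Omega$ and lies in $H^s$ by (5.2), so it belongs to $H_0^s(\Omega)$. With the normalization of (4.11), Lemma 2.3 gives $\varepsilon^l\|\nabla^lZ^+\|\le C\varepsilon^\theta$ for $1\le l\le N+1$, and $\varepsilon\|\chi_j^\varepsilon\nabla Z^+_j\|\le C\varepsilon^\theta$. Hence $\|\nabla^sw_\varepsilon-\nabla\phi\|\le C\varepsilon^\theta$. Now (4.5) and the Poincaré inequality give (1.7), including the endpoint case.

### 5.2. The leading constant

Let $f\in H^\delta(\Omega)$ with $\delta>0$. Constants may now depend on $f$. Choose $\theta$ with $s/2<\theta<\min(s,\theta_*)$ and $2\theta-s\le\delta$. Then
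$$\|u_\varepsilon-u_0-J\phi\|\le CM^2\varepsilon^{2\theta}.\tag{5.3}$$
For the frequencies $|\xi|\ge1$, this follows from (4.7), because $\nabla^sJ=\nabla$ and $\theta\le s$. For $|\xi|\le1$, it follows from (5.1) with $\sigma=2\theta$ and from $\|\phi\|\le CM\varepsilon$.

By Plancherel's theorem and scaling,
$$\varepsilon^{-2s}\|J\phi\|^2=\int\big\|\varepsilon^{-1}\big(\phi(\cdot+\varepsilon z)-\phi\big)\big\|^2\,\mathsf m(dz).$$
The region $|z|>1/\varepsilon$ contributes at most $CM^2\varepsilon^{2-2s}$.

For $|z|\le1/\varepsilon$, put $g_z=\chi(\cdot+z)-\chi$, where $\chi=(\chi_1,\dots,\chi_N)$. Then
$$\frac{\phi(x+\varepsilon z)-\phi(x)}\varepsilon=g_z^\varepsilon(x)\cdot Z^+(x)+\chi\Big(\frac x\varepsilon+z\Big)\cdot\big(Z^+(x+\varepsilon z)-Z^+(x)\big).$$
The last term has $L^2$ norm at most $CM\min(1,\varepsilon^\theta|z|)$. To see this, apply Lemma 2.3 to translates of $\chi$. For the second bound, write the increment of $Z^+$ as an integral of $\nabla Z^+$ and use (4.11).

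Since $\int\min(1,\varepsilon^\theta|z|)^2\mathsf m(dz)=C\varepsilon^{2\theta(1-s)}$, we conclude that
$$\Big|\varepsilon^{-s}\|u_\varepsilon-u_0\|-\Big(\int_{|z|\le1/\varepsilon}I_\varepsilon(z)\,\mathsf m(dz)\Big)^{1/2}\Big|\le CM^2\varepsilon^{c},\tag{5.4}$$
where $c=\min(2\theta-s,\theta(1-s))>0$ and
$$I_\varepsilon(z)=\|\eta^+g_z^\varepsilon\cdot S_\varepsilon(\mathbf 1_\Omega p)\|^2.$$
By Lemma 4.1, the right side of (5.4) tends to zero in every $L^r(\mathbb P)$. In the periodic case, read $L^r(\mathbb P)$ norms as absolute values.

The field $g_z$ is periodic or stationary. The proof of Lemma 2.3 gives $I_\varepsilon(z)\le C\int_\Omega\|g_z\|^2_{L^2(\mathbb B_1(x/\varepsilon))}|p(x)|^2dx$. By Minkowski's inequality and Lemma 4.1,
$$\|I_\varepsilon(z)\|_{L^r(\mathbb P)}\le C_r\min\big(|z|^2,\log(2+|z|)\big)\,\|p\|_{L^2(\Omega)}^2.\tag{5.5}$$
This holds for every deterministic $p\in L^2(\Omega)$, with $C_r$ independent of $p$.

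For fixed $z$ we have $I_\varepsilon(z)\to\int_\Omega\mathbb E|g_z\cdot p(x)|^2dx$ in $L^r(\mathbb P)$. For $p\in C_c(\Omega)$ this follows from periodic averaging or the mean ergodic theorem. The general case follows by density and (5.5). The bound (5.5) is $\mathsf m$-integrable. So dominated convergence and (5.4) prove (1.6) for $f\in H^\delta(\Omega)$, in both settings.

In the periodic case, (1.6) extends to all $f\in L^2(\Omega)$ by density and Theorem 1(a).

### 5.3. Positivity

Suppose that some column of $A$ is not divergence-free. Then some $\nabla\chi_j\ne0$, so the nonnegative matrix $\mathcal Q$ is nonzero. If $\mathfrak q(u)=0$, there is therefore a unit vector $e$ with $e\cdot\nabla^su=0$ in $\Omega$.

Since $u$ vanishes outside $\Omega$, Plancherel's theorem and an integration by parts give
$$0=(2\pi)^N\int(e\cdot\nabla^su)(e\cdot x)u\,dx=-\frac12\int\partial_e\big((e\cdot\xi)|\xi|^{s-1}\big)|\hat u|^2d\xi\le-\frac s2\int|\xi|^{s-1}|\hat u|^2d\xi.$$
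The integration by parts is valid because $\hat u$ is smooth and $\langle\xi\rangle^s\hat u,\nabla\hat u\in L^2$. Hence $u=0$. This completes the proofs of Theorem 1 and Theorem 3(a),(b). ∎

## 6. Eigenvalues

We prove Theorem 2 and Theorem 3(c). In the random case all limits are in probability. Recall that $M^a\varepsilon^c\to0$ for all $a,c>0$.

Let $T_\varepsilon$ and $T_0$ be the solution operators of (1.1) and (1.2). They are compact, positive and self-adjoint on $L^2(\Omega)$. By (5.1), $E=T_\varepsilon-T_0$ satisfies $\|E\|\le CM^2\varepsilon^s$. Put $\mu=1/\lambda$, and let $P$ be the orthogonal projection onto the eigenspace $\mathcal H$ of $T_0$ for $\mu$.

By Theorem 4 with $\theta=s/2$, we have $\mathcal H\subset H^{3s/2}$. So (5.1) gives, for unit vectors $\varphi\in\mathcal H$,
$$\|E\varphi\|_{H^{s-\sigma}}+\|PEP\|\le CM^2\varepsilon^\sigma\qquad(0\le\sigma<1,\ \ \sigma\le5s/2).\tag{6.1}$$

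Let $\psi_1,\dots,\psi_n$ be orthonormal eigenfunctions of $T_\varepsilon$ with eigenvalues $\mu_i=1/\lambda^\varepsilon_{k+i}$. The min–max principle gives $|\mu_i-\mu|\le\|E\|$. Put $\varphi_i=P\psi_i$, and let $S=(\mu-T_0)^{-1}(I-P)$ be the reduced resolvent. Applying $S$ to $(\mu-T_0)\psi_i=(E-\mu_i+\mu)\psi_i$, we first get $\psi_i-\varphi_i=O(\|E\|)$, and then
$$\psi_i-\varphi_i=SE\varphi_i+O(\|E\|^2).$$
In particular the $\varphi_i$ are asymptotically orthonormal. Applying $P$ to the same equation gives
$$(\mu_i-\mu)\varphi_i=(PEP+PESEP)\varphi_i+O(\|E\|^3).\tag{6.2}$$

If $s\ge1/2$, then (6.1) and (6.2) give $|\mu_i-\mu|\le CM^4\varepsilon^\sigma$ for every $\sigma\in(0,1)$, once $\|E\|$ is small. This proves the second assertion of Theorem 2.

Let $s<1/2$. Then (6.1) holds for some $\sigma>2s$, so $\varepsilon^{-2s}PEP\to0$. The identities $S(\mu-T_0)=I-P$ and $P=\lambda PT_0$ show that $S=\lambda I+S'T_0$ with $S'$ bounded. Moreover, for unit vectors $\varphi\in\mathcal H$, (6.1) gives $\|T_0E\varphi\|\le C\|E\varphi\|_{H^{-s}}\le CM^2\varepsilon^{2s}$. Therefore
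$$PESEP=\lambda PE^2P+O(M^4\varepsilon^{3s}).$$

By (1.6) with $f=\varphi\in\mathcal H$, we have $\varepsilon^{-2s}\|E\varphi\|^2\to\mu^2\mathfrak q(\varphi)$. By polarization, $\varepsilon^{-2s}(PEP+PESEP)$ converges to the operator on $\mathcal H$ whose quadratic form is $\mu\,\mathfrak q$.

By (6.2), the $\varphi_i$ form an asymptotically orthonormal basis of approximate eigenvectors of this operator, with approximate eigenvalues $\varepsilon^{-2s}(\mu_i-\mu)$. Hence $\varepsilon^{-2s}(\mu_i-\mu)\to\mu\gamma_i$. Taking reciprocals gives $\varepsilon^{-2s}(\lambda-\lambda^\varepsilon_{k+i})\to\lambda\gamma_i$. ∎
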